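\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{{\normalfont\textsc{Alg}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abc}[3]{$\textup{#1}|#2|#3$}

\title{Optimal Non-Clairvoyant Scheduling\\ on Identical Machines with Release Dates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-clairvoyant scheduler learns the processing requirement of a job only when the job completes. For the total weighted completion time, the optimal competitive ratio is known to be~$2$ if there is a single machine, and also if all jobs are released together. With both parallel machines and online arrivals, the best known ratio is~$3$. We give a deterministic $2$-competitive algorithm for identical machines with release dates. This is best possible, even for randomized algorithms. The algorithm uses no predictions, yet its guarantee is better than the one that Lindermayr and Megow~(SPAA'22) derive from a perfect permutation prediction. It adds a credit mechanism to the Weighted Shortest Elapsed Time First rule, and we show that the plain rule is not $2$-competitive. We also prove that the result does not extend to heterogeneous machines. With release dates, no deterministic algorithm is $2$-competitive on related machines, and no randomized algorithm is $2$-competitive on three unrelated machines.
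\end{abstract}

\section{Introduction}

In non-clairvoyant scheduling, an algorithm decides which jobs to run without knowing how long they will take. We study the basic multiprocessor form of this problem. Weighted jobs arrive online at their release dates and may be preempted and migrated among $m$ identical machines. The goal is to minimize the sum of weighted completion times. In three-field notation, this is the non-clairvoyant version of \abc{P}{r_j,pmtn}{\sum w_jC_j}. An algorithm is \emph{$\rho$-competitive} if on every instance its cost $\alg$ is at most $\rho$ times the cost $\opt$ of an optimal offline schedule.

Motwani, Phillips and Torng~\cite{MPT94} showed in 1994 that Round-Robin is $2$-competitive for unweighted jobs that are released together, and that even randomized algorithms cannot do better. The ratio~$2$ has since been extended in two directions. \emph{Without release dates}, it holds for weighted jobs on a single machine~\cite{KC03}, on identical machines~\cite{BBEM12} and, by a recent result of J\"ager, Lindermayr and Zondervan~\cite{JLZ26}, on unrelated machines. \emph{With release dates}, it holds on a single machine, where J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW} proved it for the Weighted Shortest Elapsed Time First (WSETF) rule.

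For several machines and release dates together, the best ratio we are aware of is~$3$. It appears for identical machines in the work of Lindermayr and Megow~\cite{LM22} and was extended to unrelated machines in~\cite{JLZ26}. On one machine, the algorithms behind both bounds reduce to weighted Round-Robin, whose ratio with release dates is at least $2.19$~\cite{JLM25}. So a better analysis of these algorithms cannot close the gap.

The gap also matters for learning-augmented scheduling, because the value of a prediction depends on what can be done without it. Lindermayr and Megow~\cite{LM22} give the algorithm a predicted order of the jobs by weight per unit of processing. If the prediction has error $\eta^S$, they obtain on identical machines, for every $\lambda\in(0,1)$, the ratio
\begin{equation}\label{eq:LM}
  \min\left\{\frac{1}{1-\lambda}\left(2+\frac{\eta^S}{m\cdot\opt}\right),\ \frac{3}{\lambda}\right\}.
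\end{equation}

\paragraph{Our contribution}
We determine the optimal competitive ratio on identical machines, and we show that heterogeneous machines are strictly harder.
\begin{enumerate}[(i)]
\item There is a deterministic non-clairvoyant $2$-competitive algorithm for \abc{P}{r_j,pmtn}{\sum w_jC_j} (Theorem~\ref{thm:main}). This is optimal for every $m$. It is smaller than~\eqref{eq:LM} for every $\lambda$, even when $\eta^S=0$.
\item WSETF, the natural candidate, is not $2$-competitive on identical machines (Proposition~\ref{prop:wsetf}).
\item On related machines with release dates, every deterministic algorithm has ratio at least $2.02$ (Theorem~\ref{thm:related}). On three unrelated machines, every randomized algorithm has ratio at least $2.0006$, even with unit weights (Theorem~\ref{thm:restricted}).
\end{enumerate}
By~(iii) and~\cite{JLZ26}, release dates raise the optimal ratio on unrelated machines. By~(i), they do not raise it on identical machines.

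The main difficulty on parallel machines is that a job can use only one machine at a time, so it can never make up for time it spent waiting. Under WSETF, light jobs can push heavy jobs off their machines and afterwards overtake them. A later burst of arrivals then catches the heavy jobs just before they finish. Our algorithm compensates a job for being overtaken. Processing that the job receives while it lags behind is partly left out of its elapsed time, so the job finishes earlier during the next burst. This credit expires as the job grows, which limits the harm to other jobs.

The analysis reduces the competitive ratio to one inequality per job. That inequality limits how far the optimum can be ahead of the algorithm when the job is released. We prove it by a charging argument in which the credits pay for the waiting time that cannot be charged to other jobs.

\paragraph{Further related work}
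If processing requirements are revealed at arrival, preemptive scheduling by weight per unit of processing is $2$-competitive on identical machines~\cite{MS04}. This is the algorithm that follows the prediction in~\eqref{eq:LM}. Clairvoyant ratios below~$2$ are known with randomization~\cite{CW09} and for large~$m$~\cite{Sit10}. If only the distributions of the processing requirements are known, the policy of Megow and Vredeveld~\cite{MV14} is within a factor~$2$ of the best policy. Theorem~\ref{thm:main} gives this factor without the distributions and against the offline optimum.

Im, Kulkarni and Munagala~\cite{IKM18} introduced non-clairvoyant scheduling under general packing constraints. The best known bounds there are $4$ and $2+10^{-5}$~\cite{JLZ26}. The lower bound needs no release dates, but it uses the matching polytope of a graph. To our knowledge, no lower bound above~$2$ was known for unrelated machines.

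Non-clairvoyant scheduling with predictions was initiated by Purohit, Svitkina and Kumar~\cite{PSK18}. Recent work studies the trade-off between consistency and robustness on a single machine~\cite{BP26,LCL26} and algorithms with few preemptions~\cite{BIL26}.

\paragraph{Paper organization}
Section~\ref{sec:prelim} defines the problem, bounds the optimum from below and gives the counterexample for WSETF. Section~\ref{sec:alg} presents and analyzes the algorithm. Section~\ref{sec:hetero} proves the lower bounds for heterogeneous machines.

\section{Problem and preliminaries}\label{sec:prelim}

\subsection{Problem definition}

There are $m$ identical machines and jobs $1,\ldots,n$. Job $j$ has a weight $w_j>0$, a processing requirement (or size) $p_j>0$ and a release date $r_j\ge0$. We index the jobs so that $r_1\le\cdots\le r_n$. A job is \emph{alive} from its release date until its completion time $C_j$. As is standard in this area, we allow time sharing. At each time $t$, a schedule gives every alive job a rate $z_j(t)\in[0,1]$, and the rates sum to at most $m$. Job $j$ completes when its elapsed time $e_j(t)=\int_0^t z_j$ reaches $p_j$. A non-clairvoyant algorithm learns of job $j$ and its weight at time $r_j$, and it learns $p_j$ at time $C_j$.

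We measure progress relative to weight. The \emph{level} of job $j$ at time $t$ and its \emph{final level} are
\[
  \ell_j(t)=\frac{e_j(t)}{w_j}\qquad\text{and}\qquad x_j=\frac{p_j}{w_j}.
\]
We write $a^+=\max\{a,0\}$ and $w(S)=\sum_{k\in S}w_k$.

\subsection{A lower bound on the optimum}

Fix an optimal schedule, with elapsed times $e_k^*(t)$ and completion times $C_k^*$. For $x>0$ let
\[
  Z(x,t)=mt-\sum_k\min\Big\{1,\frac{x}{x_k}\Big\}\,e_k^*(t).
\]
This function is non-decreasing in $t$. It measures the capacity that the optimum has left idle or spent on jobs with final level above $x$. The next lemma adds a term for the release dates to the classical bound of Eastman, Even and Isaacs~\cite{EEI64}. The proof uses mean busy times; see~\cite{GQSSW02}.

\begin{lemma}\label{lem:opt}
$\displaystyle m\cdot\opt\ \ge\ \frac m2\sum_j w_jp_j+\frac12\sum_{j,k}w_jw_k\min\{x_j,x_k\}+\sum_jw_jZ(x_j,r_j).$
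\end{lemma}

\begin{proof}
For every job $k$ let $S_k$ and $S_k'$ be random times with distribution function $e_k^*(t)/p_k$, all independent. Since rates are at most~$1$, we have $\E[S_j]\le C_j^*-p_j/2$. By the definition of $Z$,
\[
  m\,\E[S_j]=\E[Z(x_j,S_j)]+\sum_k w_k\min\{x_j,x_k\}\Pr[S_k'\le S_j].
\]
The first term is at least $Z(x_j,r_j)$ because $S_j\ge r_j$. Multiply by $w_j$, sum over $j$, and use that $\Pr[S_k'\le S_j]+\Pr[S_j'\le S_k]=1$.
\end{proof}

\subsection{Weighted Shortest Elapsed Time First}

WSETF serves the alive jobs in order of increasing level. Jobs that are tied at the margin share the remaining capacity in proportion to their weights, with no rate above~$1$. The following example motivates our algorithm. It is not used in the analysis.

\begin{proposition}\label{prop:wsetf}
WSETF is not $2$-competitive on $m=100$ identical machines.
\end{proposition}

\begin{proof}
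Let $M$ and $W$ be large integers. The instance consists of
\begin{itemize}
\item $m-1$ \emph{long} jobs of weight $1$ and size $5/4$, released at time $0$;
\item $m$ \emph{urgent} jobs of weight $M$ and size $1/m$, released at time $0$;
\item $3m$ \emph{light} jobs of weight $1/(6m)$ and size $1/(4m)$, released at time $1$;
\item a \emph{burst} of $mW^2$ jobs of weight $1/(mW)$ and size $5/(4mW)$, released at time $5/4$.
\end{itemize}
We first describe WSETF in the limit $M\to\infty$. The urgent jobs complete at time $1/m$, so at time~$1$ the long jobs have level $a=1-1/m$. The light jobs then occupy all machines for $a/(2m)$ time units, until they reach level $a$. After that they share one machine and the long jobs run at rate~$1$. At time $5/4$, the light jobs have level $3/2-(1+a)/m$, which lies strictly between $5/4$ and their final level $3/2$. The long jobs have a total remaining size of
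\[
  D=(m-1)\Big(\frac1m+\frac a{2m}\Big)>1.48.
\]
We fix a finite $M$ for which these strict inequalities still hold.

For large $W$, the long jobs and the burst complete together at time $5/4+(5W/4+D)/m$, and the light jobs complete later. These jobs have total weight $W+m-1/2$. Hence
\[
  m\cdot\alg\ge\frac54W^2+\Big(\frac{5m}2-\frac58+D\Big)W.
\]
Another schedule runs the long jobs on $m-1$ machines during $[0,5/4]$. In the same interval, it completes the urgent jobs and then $m$ light jobs on the last machine. It continues with the burst and ends with the remaining light jobs, which have weight $1/3$. As $W\to\infty$, this gives
\[
  2m\cdot\opt\le\frac54W^2+\Big(\frac{5m}2+\frac56\Big)W+O(1).
\]
Since $5/8+5/6<1.46<D$, we have $\alg>2\cdot\opt$ for large $W$.
\end{proof}

\section{WSETF with Credits}\label{sec:alg}

\subsection{The algorithm}

The algorithm maintains a \emph{water level} $\theta(t)\in[0,\infty]$, which separates the jobs that run from those that wait. We call a time $t$ \emph{$x$-high} if $\theta(t)>x$, and \emph{$x$-low} otherwise.

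\begin{definition}
The \emph{credit} of job $k$ for the threshold $x\ge0$ is the level that it has gained at $x$-high times after reaching level $x/2$:
\[
  s_k(x,t)=\frac1{w_k}\int_0^t z_k(t')\,\one\big[\theta(t')>x\text{ and }\ell_k(t')\ge x/2\big]\dd t'.
\]
The \emph{rank} of job $k$ is
\[
  \kappa_k(t)=\max\{x\ge0 : x+s_k(x,t)\le\ell_k(t)\}.
\]
\end{definition}

The credit is non-increasing and right-continuous in $x$, and $\ell_k(t)-s_k(x,t)$ is continuous and non-decreasing in $t$. Hence the maximum exists, $\kappa_k$ is non-decreasing and right-continuous, and $\kappa_k\le\ell_k$.

\emph{WSETF with Credits} serves the alive jobs in order of increasing rank. The water level is the $(m+1)$-st smallest rank of an alive job, or $\infty$ if at most $m$ jobs are alive. If all credits were zero, this would be WSETF.

Ranks and water level refer to each other, and ties have to be shared. We therefore construct the schedule explicitly. A \emph{phase} lasts from one release date $t_0$ to the next. Assume that the schedule up to $t_0$ has finitely many \emph{breakpoints}, between which all rates are constant and $\theta$ is either infinite or affine and non-decreasing. We count time~$0$, all release dates and all completion times as breakpoints. Then $s_k(\cdot,t_0)$ is piecewise affine with finitely many pieces, and so is
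\[
  g_k(\ell)=\max\{x\ge0 : x+s_k(x,t_0)\le\ell\},\qquad \ell\ge\ell_k(t_0).
\]
The function $g_k$ is increasing and right-continuous, and its right derivative $g_k'$ is at least~$1$.

During the phase we evaluate $g_k$ and $g_k'$ at $\ell_k(t)$. We let $\theta(t)$ be the $(m+1)$-st smallest value $g_k$ of an alive job, or $\infty$ if there is none, and we set
\[
  z_k(t)=\begin{cases}
    1 & \text{if } g_k<\theta(t),\\
    \min\{1,\ \nu w_k/g_k'\} & \text{if } g_k=\theta(t),\\
    0 & \text{if } g_k>\theta(t).
  \end{cases}
\]
If $\theta(t)<\infty$, then $\nu\ge0$ is the unique value for which the rates sum to $m$. The construction uses only the past of the schedule, so the algorithm is non-clairvoyant.

\begin{theorem}\label{thm:main}
WSETF with Credits is $2$-competitive for the non-clairvoyant version of \abc{P}{r_j,pmtn}{\sum w_jC_j}.
\end{theorem}

We begin with the properties of the schedule that the analysis uses.

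\begin{lemma}\label{lem:basic}
The schedule is well defined and has finitely many breakpoints. For every job $k$ and every $x>0$:
\begin{enumerate}[(a)]
\item If $\theta(t)<\infty$, the rates at time $t$ sum to $m$.
\item While $k$ is alive, it has rate $1$ if $\kappa_k(t)<\theta(t)$, and rate $0$ if $\kappa_k(t)>\theta(t)$.
\item Once $\kappa_k\ge x$, job $k$ receives no processing at $x$-low times.
\item After reaching level $x/2$, job $k$ gains at most $x/2$ in level at $x$-low times. In particular, it gains at most $x$ in level at all $x$-low times together.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $g_k$ of a job tied at $\theta$ grows at speed $\min\{\nu,g_k'/w_k\}$. Tied jobs with $g_k'/w_k<\nu$ drop below the others and keep rate~$1$. At most $m$ jobs have rate~$1$, so $\theta$ grows at speed $\nu$. The rates therefore stay constant until one of the following events occurs:
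(i)~a job completes, or its level reaches a new piece of $g_k$;
(ii)~$\theta$ reaches a job above it;
(iii)~a job below $\theta$ catches up with it.

A phase has finitely many events of type~(i). Between two of them no job moves above $\theta$, so there are at most $n$ events of type~(ii). An event of type~(iii) requires $g_k'/w_k>\nu$ and does not decrease $\nu$. As long as only such events occur, a job that drops below $\theta$ cannot return. So at most $n$ of them occur in a row, and the phase has finitely many breakpoints.

Within a phase $\theta$ is non-decreasing, because the values $g_k$ only grow and no job arrives. Hence $s_k(x,t)=s_k(x,t_0)$ for $x\ge\theta(t)$, and $s_k(x,t)\ge s_k(x,t_0)$ for all $x$. It follows that $\kappa_k(t)\le g_k$, with equality if $g_k\ge\theta(t)$. So $\kappa_k$ and $g_k$ compare with $\theta$ in the same way. This shows that the construction matches the description by ranks, and it gives~(a) and~(b).

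If $\kappa_k(t)\ge x\ge\theta(t)$ and $z_k(t)>0$, then $\theta(t)=x$ and $\nu>0$. This happens at only finitely many times, which gives~(c). Finally, the gain considered in~(d) equals $\ell_k(t)-x/2-s_k(x,t)$. When it reaches $x/2$, we have $\kappa_k(t)\ge x$, and~(c) applies.
\end{proof}

\subsection{One inequality per job}

As in~\cite{MPT94}, we express the cost through the delays that jobs cause each other. Let $\bar\kappa_j=\kappa_j(C_j)\le x_j$ be the final rank of job $j$. Let $d_{kj}$ be the level that job $k$ gains at the $\bar\kappa_j$-low times in $[r_j,C_j]$. By Lemma~\ref{lem:basic}(d),
\begin{equation}\label{eq:d}
  d_{kj}\le\min\{x_k,\bar\kappa_j\}.
\end{equation}

\begin{lemma}\label{lem:reduction}
We have $\alg\le2\cdot\opt$ if every job $j$ satisfies
\begin{equation}\label{eq:key}
  \sum_{k<j}\Big(u_k\,e_k^*(r_j)+w_k(d_{kj}+d_{jk})\Big)\le2\sum_{k<j}w_k\min\{x_j,x_k\},
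\end{equation}
where $u_k=\big(2\min\{1,x_j/x_k\}-1\big)^+$.
\end{lemma}

\begin{proof}
An alive job $j$ has rate below $1$ only at $\bar\kappa_j$-low times, and at those times all machines are busy. So $m(C_j-r_j-p_j)\le\sum_kw_kd_{kj}$. With $d_{jj}\le x_j$, this gives
\[
  m\cdot\alg\le m\sum_jw_jp_j+\sum_jw_j^2x_j+\sum_jw_j\Big(mr_j+\sum_{k<j}w_k(d_{kj}+d_{jk})\Big).
\]
By Lemma~\ref{lem:opt},
\[
  2m\cdot\opt\ge m\sum_jw_jp_j+\sum_jw_j^2x_j+\sum_jw_j\Big(2Z(x_j,r_j)+2\sum_{k<j}w_k\min\{x_j,x_k\}\Big).
\]
We have $\sum_ke_k^*(r_j)\le mr_j$, and $e_k^*(r_j)=0$ for $k\ge j$. Hence $2Z(x_j,r_j)\ge mr_j-\sum_{k<j}u_ke_k^*(r_j)$, and~\eqref{eq:key} compares the two bounds term by term.
\end{proof}

We now fix a job $j$ and prove~\eqref{eq:key}. Write $r=r_j$. Scaling all weights by the same factor does not change the schedule, so we assume $x_j=1$. Only jobs $k<j$ can be released before $r$, and until the end of Section~\ref{sec:charges} all sums range over these jobs. We call such a job \emph{finished} if $C_k\le r$, and \emph{open} otherwise.

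\subsection{The lead of the optimum}

Let $\mu$ be the probability measure on $[1,2]$ with density $2/y^2$. Then $u_k=\mu(\{y:y>x_k\})$, and so
\begin{equation}\label{eq:layers}
  \sum_ku_k\,e_k^*(r)=\int\sum_{k:\,x_k<y}e_k^*(r)\dd\mu(y).
\end{equation}
We bound the integrand for a fixed $y\in(1,2)$. We may ignore finitely many values, so we assume that $y$ is \emph{generic}: at no breakpoint is $y$ the level of a job or a one-sided limit of $\theta$. In particular, $y\ne x_k$ for all $k$. Moreover, the set
\[
  P_y=\{t<r:\theta(t)=y\}
\]
is finite, and $\theta'(t)>0$ for all $t\in P_y$.

For any $x\ge1$, let $\tau_x$ be the supremum of the $x$-high times before $r$, or $0$ if there are none. Let $U$ be the set of open jobs with $x_k<y$. Their total waiting time before $\tau_y$ is
\[
  D(y)=\int_0^{\tau_y}\omega(t)\dd t,\qquad\text{where}\quad \omega(t)=\sum_{k\in U\text{ alive at }t}\big(1-z_k(t)\big).
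\]
Between $\tau_y$ and $r$ the algorithm keeps all machines busy, so it does at least as much work as the optimum. Up to $\tau_y$, the optimum processes a job $k$ for at most $\min\{p_k,(\tau_y-r_k)^+\}$ time units. Therefore
\begin{equation}\label{eq:lead}
  \sum_{k:\,x_k<y}e_k^*(r)\le\sum_kw_k\big(\ell_k(r)-\ell_k(\tau_y)\big)+\sum_{\substack{k\text{ finished}\\ x_k<y}}w_kx_k+\sum_{k\in U}w_k\ell_k(\tau_y)+D(y).
\end{equation}

It remains to bound $D(y)$. A \emph{period} is a maximal interval of $y$-low times before $\tau_y$. Every period is directly followed by $y$-high times. Jobs in $U$ have rank below $y$, so they wait only during periods.

An open job \emph{leaves} in a period if it is processed in that period and has rank at least $y$ at its end. By Lemma~\ref{lem:basic}(c), it is not processed at any later $y$-low time. In particular, it leaves at most once. We call a leaving job \emph{fresh} if its level at the start of that period is below $y/2$. The part of the waiting time that we charge to job $k$ will be $w_kb_k(y)$, where
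\[
  b_k(y)=\begin{cases}
    \text{the level gained by $k$ in all periods} & \text{if $k$ is finished},\\
    y/2 & \text{if $k$ leaves and is fresh},\\
    \text{the level gained by $k$ in the period in which it leaves} & \text{if $k$ leaves and is not fresh},\\
    0 & \text{otherwise.}
  \end{cases}
\]
By Lemma~\ref{lem:basic}(d), $b_k(y)\le y/2$ for every open job.

A fresh job may gain up to $y$ in its period, but it is charged only $y/2$. The next lemma is how we recover the difference. It says that fresh jobs of large total weight force the water level to pass $y$ slowly, and the jobs in $U$ run during that time.

\begin{lemma}\label{lem:speed}
Consider a period that ends at time $\sigma$. Let $R$ be the set of open jobs released before $\sigma$ with $\kappa_k(\sigma)<y$, and let $F$ be the set of fresh jobs that leave in the period. Then $|R|\le m$. If $F\neq\emptyset$, then $\sigma\in P_y$ and $w(F)\,\theta'(\sigma)\le m-|R|$.
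\end{lemma}

\begin{proof}
Just after $\sigma$, every job in $R$ is alive and has rank below $y<\theta$. So it runs at rate~$1$, and $|R|\le m$.

Let $h\in F$. Up to time $\sigma$, all processing of $h$ at levels at least $y/2$ takes place in the period. So $s_h(y,t)=0$ for $t\le\sigma$. Since $\ell_h(\sigma)\ge\kappa_h(\sigma)\ge y$, job $h$ reaches level $y$ at some time $t_h\le\sigma$ in the period, and then $\kappa_h(t_h)=y$. As $y$ is generic, $t_h$ is not a breakpoint and $h$ has a positive rate around $t_h$. By Lemma~\ref{lem:basic}(c), the times just after $t_h$ are $y$-high. Hence $t_h=\sigma$. So $\sigma$ is not a breakpoint, and $\theta(\sigma)=y$.

Now let $t<\sigma$ be close to $\sigma$. As $y$ is generic, $\theta(t)$ is the largest water level in the period up to time $t$. Also, $\theta(t)/2$ exceeds the level of $h$ at the start of the period. Hence $s_h(x,t)=0$ for all $x\ge\theta(t)$. If $\ell_h(t)>\theta(t)$, we would have $\kappa_h(t)=\ell_h(t)>\theta(t)$, and $h$ would not be running. Thus $\ell_h\le\theta$ just before $\sigma$, with equality at $\sigma$. This gives $z_h(\sigma)\ge w_h\theta'(\sigma)$. The rates are constant around $\sigma$, and $R$ occupies $|R|$ machines there. Summing over $h\in F$ proves the claim.
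\end{proof}

\begin{lemma}\label{lem:waiting}
$\displaystyle D(y)\le\sum_kw_kb_k(y)+\sum_{k\in U}\sum_{t\in P_y}\frac{(\ell_k(t)-y/2)^+}{\theta'(t)}.$
\end{lemma}

\begin{proof}
Fix a period $I$, with $\sigma$, $R$ and $F$ as in Lemma~\ref{lem:speed}, and let $f=m-|R|\ge0$. At a time $t\in I$, let $z_R$ and $z_F$ be the total rates of $R$ and $F$, and let $z_O=m-z_R-z_F$. The rate $z_O$ goes to finished jobs and to jobs that leave in $I$ and are not fresh. The terms $b_k(y)$ count this processing in full.

Every job of $U$ that is alive during $I$ belongs to $R$. Hence
\[
  \omega(t)\le|R|-z_R=z_O+z_F-f.
\]
If $F=\emptyset$, then $\omega(t)\le z_O$, and nothing more is needed for this period.

Suppose that $F\ne\emptyset$, so that $f>0$ by Lemma~\ref{lem:speed}. A job $k\in U$ that is alive at time $t$ with rate below~$1$ satisfies $\theta(t)\le\kappa_k(t)\le\ell_k(\sigma)$. So we also have
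\[
  \omega(t)\le N(\theta(t)),\qquad\text{where}\quad N(\xi)=|\{k\in U:\ell_k(\sigma)\ge\xi\}|.
\]
Let $\varphi(\xi)=\min\{1,N(\xi)/f\}$. We claim that
\[
  \omega(t)\le z_O+z_F\,\varphi(\theta(t)).
\]
If $z_F\le f$ or $\varphi(\theta(t))=1$, this follows from the first bound on $\omega(t)$. Otherwise $N(\theta(t))\le z_F\,\varphi(\theta(t))$, and it follows from the second.

The function $\varphi$ is non-increasing, and $\theta\le y$ on $I$. By Lemma~\ref{lem:basic}(d), a job gains at most $\xi$ in level at $\xi$-low times, for every $\xi$. Applying this to the superlevel sets of $\varphi$ gives, for each $h\in F$,
\[
  \frac1{w_h}\int_Iz_h(t)\,\varphi(\theta(t))\dd t\le\int_0^y\varphi(\xi)\dd\xi\le\frac y2+\frac1f\int_{y/2}^\infty N(\xi)\dd\xi=\frac y2+\frac1f\sum_{k\in U}\Big(\ell_k(\sigma)-\frac y2\Big)^+.
\]
By Lemma~\ref{lem:speed}, $w(F)/f\le1/\theta'(\sigma)$. Therefore
\[
  \int_I\omega(t)\dd t\le\int_Iz_O\dd t+w(F)\,\frac y2+\sum_{k\in U}\frac{(\ell_k(\sigma)-y/2)^+}{\theta'(\sigma)}.
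\]
The periods with $F\neq\emptyset$ end at distinct points of $P_y$. Summing over all periods proves the lemma.
\end{proof}

\subsection{Paying the charges}\label{sec:charges}

We now collect the terms that belong to each job. For a finished job $k$ we have $d_{kj}=d_{jk}=0$. We set $T_k=0$ and
\[
  c_k(y)=\ell_k(r)-\ell_k(\tau_y)+b_k(y)+\one[x_k<y]\,x_k.
\]
For an open job $k$ we set $B_k=\ell_k(r)+d_{kj}\le x_k$ and
\begin{align*}
  c_k(y)&=B_k-\one[x_k>y]\,\ell_k(\tau_y)+b_k(y),\\
  T_k&=\frac1{w_k}\int\one[x_k<y]\sum_{t\in P_y}\frac{(\ell_k(t)-y/2)^+}{\theta'(t)}\dd\mu(y).
\end{align*}
Then \eqref{eq:layers}, \eqref{eq:lead} and Lemma~\ref{lem:waiting} give
\begin{equation}\label{eq:collected}
  \sum_k\big(u_k\,e_k^*(r)+w_kd_{kj}\big)\le\sum_kw_k\Big(\int c_k\dd\mu+T_k\Big).
\end{equation}

\begin{lemma}\label{lem:perjob}
Every job $k<j$ satisfies $\int c_k\dd\mu+T_k+d_{jk}\le2\min\{1,x_k\}$.
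\end{lemma}

\begin{proof}
We drop the index $k$ from $x_k$, $\ell_k$, $b_k$, $c_k$, $B_k$ and $T_k$.

\medskip\noindent\emph{Finished jobs.}
The quantity $\ell(r)-\ell(\tau_y)+b(y)$ is the level that $k$ gains at $y$-low times. It is at most $\min\{x,2\}$ by Lemma~\ref{lem:basic}(d). Hence $\int c\dd\mu\le\min\{x,2\}+u_kx=2\min\{1,x\}$.

\medskip\noindent\emph{Open jobs.}
We first show that for generic $y$,
\begin{equation}\label{eq:c}
  c(y)\le y/2\quad\text{if }y<B,\qquad\qquad c(y)\le B\quad\text{if }y>B.
\end{equation}
Since $\bar\kappa_j\le1<y$, the amount $B-\ell(\tau_y)$ is gained at $y$-low times after $\tau_y$. If $k$ leaves in some period, then this amount is zero and $y\le B\le x$, so $c(y)=b(y)\le y/2$. Now suppose that $k$ does not leave. Then $c(y)\le B$, and Lemma~\ref{lem:basic}(d) gives
\[
  B-\ell(\tau_y)\le y/2+\big(y/2-\ell(\tau_y)\big)^+.
\]
If $y<B$, this forces $\ell(\tau_y)>y/2$, and so $c(y)=B-\ell(\tau_y)\le y/2$. This proves~\eqref{eq:c}.

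By~\eqref{eq:c}, the integral $\int c\dd\mu$ is at most $B$ if $B\le1$, at most $\ln B+2-B\le1$ if $1<B<2$, and at most $\ln2$ if $B\ge2$. In each case it is at most $\min\{1,x\}$. By~\eqref{eq:d}, also $d_{jk}\le\min\{1,x\}$. This proves the lemma if $T=0$.

\medskip\noindent\emph{Open jobs with $T>0$.}
Here $x<2$. Let
\[
  X=\max\{1,x\},\qquad a=\ell(\tau_X),\qquad s=s_k(X,r)=s_k(X,\tau_X),\qquad \beta=\frac{2a}X-1.
\]
The substitution $y=\theta(t)$ gives
\[
  T\le\frac1{w_k}\int_0^r\one[X<\theta(t)<2]\ \frac{(2\ell(t)-\theta(t))^+}{\theta(t)^2}\dd t.
\]
Consider a time $t$ at which the integrand is positive. It is $X$-high, so $k$ runs at rate~$1$. Also, $X/2<\ell(t)\le a$. So this processing counts toward the credit $s$, and the integrand is at most $\beta$. Since $X/2<a\le X$, we obtain
\begin{equation}\label{eq:T}
  T\le\beta s\qquad\text{and}\qquad 0<\beta\le1.
\end{equation}
At any time $t\ge\tau_X$ we have $\kappa_k(t)\le X$, and hence $s_k(\kappa_k(t),t)\ge s$. The credit therefore lowers the rank:
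\begin{equation}\label{eq:rank}
  \kappa_k(t)\le\ell(t)-s\qquad\text{for all }t\ge\tau_X.
\end{equation}
With~\eqref{eq:d}, this gives $d_{jk}\le\min\{1,x-s\}$.

Let $y_0=\max\{1,\kappa_k(\tau_X)\}\le X$. We claim that $c(y)\le B-a$ for generic $y\in(y_0,X)$. If $k$ does not leave, then $c(y)=B-\ell(\tau_y)\le B-a$, because $\tau_y\ge\tau_X$. If $k$ leaves in a period, then that period ends after $\tau_X$, because $\kappa_k(\tau_X)<y$. The period contains no $X$-high time, so it starts no earlier than $\tau_X$. At its start, $k$ has level at least $a>y/2$ and is not fresh. So $c(y)=b(y)\le B-a$, which proves the claim.

We use~\eqref{eq:c} for $y\in(1,y_0)$, where $y<B$, and for $y\in(X,2)$, where $y>B$. This gives
\begin{align*}
  \int c\dd\mu&\le\ln y_0+\Big(\frac2{y_0}-\frac2X\Big)(B-a)+\Big(\frac2X-1\Big)B\\
  &\le(y_0-1)+(x-a)+\Big(\frac2X-1\Big)a.
\end{align*}
There are three cases.
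\begin{itemize}
\item If $x\le1$, then $X=y_0=1$ and $\int c\dd\mu\le x$. Also, $T+d_{jk}\le s+(x-s)$. The total is at most $2x$.
\item If $x>1$ and $y_0=1$, then $\int c\dd\mu\le x-(1+\beta)(x-1)$. By~\eqref{eq:T},
\[
  T+d_{jk}\le\beta s+\min\{1,x-s\}\le1+\beta(x-1),
\]
since the middle expression is largest at $s=x-1$. The total is at most $2$.
\item If $y_0>1$, then $X=x$. By~\eqref{eq:T} and~\eqref{eq:rank}, $T\le s\le a-y_0$. With $d_{jk}\le1$, the total is at most $x+(2/x-1)a$. This is at most $2$ because $a\le x<2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality~\eqref{eq:collected} and Lemma~\ref{lem:perjob} give~\eqref{eq:key} for job $j$. Since $j$ was arbitrary, Lemma~\ref{lem:reduction} shows that $\alg\le2\cdot\opt$.
\end{proof}

\subsection{Scheduling with predictions}

The algorithm can serve as the robust part of the time sharing scheme of~\cite{PSK18,LM22}. This lowers the robustness in~\eqref{eq:LM} from $3/\lambda$ to $2/\lambda$. That scheme is stated for monotone algorithms. We avoid this assumption by simulating the two algorithms separately.

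\begin{corollary}
Let $\mathcal A$ be a non-clairvoyant algorithm for \abc{P}{r_j,pmtn}{\sum w_jC_j} that uses predictions of any kind. For every $\lambda\in(0,1)$, there is a non-clairvoyant algorithm with the same predictions whose cost is at most
\[
  \min\left\{\frac{\mathrm{cost}(\mathcal A)}{1-\lambda},\ \frac2\lambda\cdot\opt\right\}.
\]
\end{corollary}

\begin{proof}
Simulate $\mathcal A$ and WSETF with Credits on separate copies of the instance, with clocks that run at speeds $1-\lambda$ and $\lambda$. Give each alive job the corresponding convex combination of its two simulated rates. Until it completes, a real job has received at least as much processing as either copy. So it completes no later than either copy, and its size is known by the time a simulation needs it.
\end{proof}

\section{Lower bounds for heterogeneous machines}\label{sec:hetero}

On \emph{related} machines, each machine has its own speed. With \emph{restricted assignment}, all machines have speed~$1$ and each job may use only a given subset of them. Both models are special cases of unrelated machines. As before, a job uses at most one machine at a time, time sharing is allowed, and only the size of a released job is unknown.

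Both lower bounds rest on the same observation. Before a burst arrives, the algorithm cannot know which machines will become scarce, and it spends part of their time on jobs that could have run elsewhere. We combine this with the two classical adversaries of~\cite{MPT94}. One lets all jobs end at the same moment, and the other draws exponential sizes.

\subsection{Related machines}

\begin{theorem}\label{thm:related}
Every deterministic non-clairvoyant algorithm for \abc{Q}{r_j,pmtn}{\sum w_jC_j} has a competitive ratio of at least $2.02$.
\end{theorem}

\begin{proof}
Let $K\to\infty$. There is one fast machine of speed $1$, and there are $K^2$ slow machines of speed $1/K^2$. We use three classes of jobs, with equal weights within each class:
\begin{itemize}
\item $A$ has $K$ jobs of total weight $1$ and is released at time $0$;
\item $L$ has $K^4$ jobs of total weight $3$ and is released at time $0$;
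\item $H$ has $5K$ jobs of total weight $5$ and may be released at time $1$.
\end{itemize}
The jobs in $A\cup H$ can be processed at a total speed of at most $1+o(1)$. The adversary lets no job complete until a time $T\le13$. It then makes every size slightly larger than the processing that the job has received. So $\alg$ is at least $T$ times the total released weight.

To bound $\opt$, we postpone the jobs of $A\cup H$ with size above $K^{-1/2}$ and the jobs of $L$ with size above $K^{-3}$. They have total weight $o(1)$, and running them last on the fast machine costs $o(1)$. We run $A\cup H$ only on the fast machine, so every other job takes time $o(1)$.

Suppose that we reserve for a class some intervals of machine time whose capacity $V$ is at least the total size of the class. We list-schedule the class there, shortest job first. The shortest $q$-fraction of its jobs has size at most $qV$. Hence its average completion time is at most the capacity-weighted mean time of the intervals, plus $o(1)$. We omit the $o(1)$ terms below. Let $\alpha$ be the processing that $A$ has received by time~$1$.

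\medskip\noindent\emph{Case $\alpha\ge0.54$.}
The adversary chooses $T=1$ and does not release $H$, so $\alg\ge4$. The class $L$ has size at most $V=2-\alpha$. Reserve for it the fast machine until time $V/3$ and the slow machines until time $2V/3$. Start $A$ on the fast machine at time $V/3$. Then
\[
  \opt\le3\cdot\frac{5V}{18}+\frac V3+\frac\alpha2=\frac{7-2\alpha}3<1.974,
\]
and the ratio exceeds $2.02$.

\medskip\noindent\emph{Case $\alpha<0.54$.}
The adversary releases $H$ and chooses $T=13$, so $\alg\ge117$. Let $a$ and $h$ be the total sizes of $A$ and $H$. Then $v=a+h\le12.54$, and $L$ has size at most $26-v$. Running $L$ on the slow machines costs at most $39-3v/2$. On the fast machine, running $A$ and then $H$ costs at most
\[
  S_1=\frac a2+5\Big(\max\{1,a\}+\frac h2\Big).
\]
If $a<2$, then $S_1\le5v/2+6$, and so $\opt\le45+v\le57.54$. If $a\ge2$, we can instead interrupt $A$ at time $1$, run $H$, and then resume $A$. This costs at most
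\[
  S_2=\frac a2+h\Big(1-\frac1a\Big)+5\Big(1+\frac h2\Big).
\]
We have $S_1-3v=(5a-h)/2$ and $S_2-3v=(h-5a)(1/2-1/a)$, so $\min\{S_1,S_2\}\le3v$. Thus $\opt\le39+3v/2\le57.81$. In both subcases the ratio is at least $117/57.81>2.02$.
\end{proof}

\subsection{Restricted assignment}

\begin{theorem}\label{thm:restricted}
Every randomized non-clairvoyant algorithm for \abc{R}{r_j,pmtn}{\sum C_j} has a competitive ratio of at least $2.0006$, even on three machines with restricted assignment.
\end{theorem}

\begin{proof}
By Yao's principle, it suffices to bound $\E[\alg]/\E[\opt]$ for deterministic algorithms on a random instance. The machines are $0$, $1$ and $2$. A job of type $i\in\{1,2\}$ can use machines $0$ and $i$. At time $0$ we release $n$ jobs of each type. At time $\varepsilon n$, where $\varepsilon=0.00875$, we release $4n$ more jobs of one uniformly random type $i^*$. All sizes are independent and exponentially distributed with mean~$1$.

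Fix a job $k$ and a time $t$, and condition on $i^*$ and all other sizes. Let $\xi$ be the processing that $k$ would receive by time $t$ if it never completed. Then $k$ is complete at time $t$ with probability $1-e^{-\xi}=\E[\min\{p_k,\xi\}]$. So the expected number of completed jobs of any type equals the expected processing given to that type; compare~\cite{MPT94,JLZ26}.

At time $tn$, the expected number of uncompleted jobs, released or not, is therefore at least $(6-3t)n$. Up to time $\varepsilon n$ the schedule is independent of $i^*$, so type $i^*$ receives at most $3\varepsilon n/2$ processing in expectation. Afterwards it uses at most two machines. For $t\ge\varepsilon$, the expected number of uncompleted jobs is thus also at least $(5+\varepsilon/2-2t)n$. We integrate the first bound over $[0,1]$ and the second over $[1,5/2]$, and obtain
\[
  \E[\alg]\ge\Big(\frac{27}4+\frac{3\varepsilon}4\Big)n^2\ge6.7565\,n^2.
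\]

For $\opt$, let $p$ and $q$ be two independent sizes, so that $\E[\min\{p,q\}]=1/2$. Run the other type on its own machine, shortest job first. This has expected cost $n^2/4+o(n^2)$. List-schedule type $i^*$ on its two machines. Without release dates, shortest job first would have expected cost $25n^2/8+o(n^2)$.

To respect the release dates, move the early jobs of size at most $0.2$ to the front of the list. Their total size is concentrated around $(1-1.2e^{-0.2})n>2\varepsilon n$. So they occupy both machines until time $\varepsilon n$, up to an expected idle time of $o(n)$. An early job of size $p$ that moves ahead of a late job of size $q<p$ adds $(p-q)/2$ to the leading term of the cost. There are $4n^2$ pairs of an early and a late job, and
\[
  \E\big[(p-q)^+\,\one[p\le0.2]\big]=\frac{1-e^{-0.4}}2-0.2\,e^{-0.2}<0.0011.
\]
Hence $\E[\opt]\le(27/8+0.0022)n^2+o(n^2)=3.3772\,n^2+o(n^2)$. Finally, $6.7565/3.3772>2.0006$.
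\end{proof}

\section{Conclusion}

On identical machines, the optimal non-clairvoyant competitive ratio for the total weighted completion time is~$2$, with or without release dates. On related and unrelated machines, release dates make the problem strictly harder for deterministic algorithms. The optimal deterministic ratio there lies between $2.02$ and $3$, and its exact value remains open.

Two questions remain on identical machines. We proved that WSETF with Credits changes its rates only finitely often, but we did not bound the number of changes by a polynomial. Also, the ratio~$2$ no longer requires a prediction. It is therefore natural to ask how far below~$2$ a permutation prediction can bring the consistency.

\end{document}
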